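\documentclass[a4paper,10pt]{amsart}
\usepackage{mathtools,amssymb,enumitem,hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\ZK}{\mathcal{Z}_K}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Vk}{V_{\mathrm{ker}}}
\newcommand{\Vc}{V_{\mathrm{cok}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
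\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Equivariant formality and syzygies for polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amelotte and Briggs determined which subtori act equivariantly formally on a moment-angle complex. We extend their theorem to all polyhedral products of finite equivariant CW pairs, with an arbitrary compact Lie group acting in each coordinate and with coefficients in any field. When the groups are tori we go beyond freeness and compute the exact syzygy order of the equivariant cohomology. For moment-angle complexes we do this for every subtorus, and find that the answer depends on the subtorus only through the matroid of its weights. Finally, we show that every syzygy order occurs for moment-angle complexes, and that every order allowed by Poincar\'e duality occurs for moment-angle manifolds.
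\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An action of a compact Lie group $G$ on a space or pair $Y$ is \emph{equivariantly formal} over a field $k$ if the restriction $H^*_G(Y;k)\to H^*(Y;k)$ is surjective. For a torus $T$ this means that $H^*_T(Y)$ is free over $H^*(BT)$. Allday, Franz and Puppe~\cite{AFP} placed freeness at the top of a scale of conditions, measured by the \emph{syzygy order} $\syz_T(Y)$. This is the supremum of those $j$ for which $H^*_T(Y)$ is a $j$th syzygy. In characteristic zero it records how much of the Atiyah--Bredon sequence is exact. In particular, restriction to the fixed points is injective exactly when the order is at least $1$, and the Chang--Skjelbred sequence is exact exactly when it is at least $2$.

Many group actions in toric topology come from \emph{polyhedral products}. Given a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$ and finite $G_i$-CW pairs $(X_i,A_i)$ with $A_i\neq\varnothing$, the group $G=G_1\times\cdots\times G_m$ acts on
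\[
Z=(\underline X,\underline A)^K=\big\{(x_1,\ldots,x_m)\in X_1\times\cdots\times X_m \,:\, \{i: x_i\notin A_i\}\in K\big\}.
\]
The basic example is the moment-angle complex $\ZK=(D^2,S^1)^K$ with its $T^m$-action. Amelotte and Briggs~\cite[Theorem~B]{AB} proved that the coordinate subtorus $T^I$ acts equivariantly formally on $\ZK$ if and only if
\begin{equation}\label{e_AB}
K_J\sm(I\cap J)\hookrightarrow K_J\quad\text{is zero on }\rH^*(-;k)\text{ for every }J\subseteq[m].
\end{equation}
Here $K_J$ is a full subcomplex, and $K_J\sm F$ consists of its faces that do not contain $F$. They also reduced general subtori to coordinate ones, and gave a graph-theoretic criterion for flag complexes. Coordinate subtori had been studied earlier by Panov and Zeinikesheva~\cite{PZ}. More recently, Amelotte and Gorchakov~\cite{AG} transferred these criteria to $(D^1,S^0)^K$. All of this work concerns freeness, and two particular pairs, which suggests two questions.

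\begin{question}\label{q1}
For which complexes $K$, groups $G_i$ and pairs $(X_i,A_i)$ is the action of $G$ on $Z$ equivariantly formal?
\end{question}

\begin{question}\label{q2}
When a torus action on $Z$ is not equivariantly formal, what is its syzygy order?
\end{question}

The proof of \eqref{e_AB} uses higher cohomology operations. We instead pass to the Borel construction one coordinate at a time, which requires links as well as full subcomplexes. For disjoint $\sigma,J\subseteq[m]$ put
\[
K_{\sigma,J}=\{\tau\subseteq J\,:\,\sigma\cup\tau\in K\}.
\]
A \emph{triple} $(i,\sigma,J)$ consists of a vertex $i$ and disjoint subsets $\sigma,J\subseteq[m]\sm i$. It determines a restriction map
\[
\rho_{i,\sigma,J}\colon \rH^*(K_{\sigma,J})\longrightarrow \rH^*(K_{\sigma\cup i,J}).
\]
We say that the triple \emph{detects}
\[
\begin{cases}
X_i &\text{if $\rho_{i,\sigma,J}$ is not zero,}\\
A_i &\text{if $\rho_{i,\sigma,J}$ is not injective,}\\
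(X_i,A_i) &\text{if $\rho_{i,\sigma,J}$ is not surjective.}
\end{cases}
\]
These conditions depend only on $K$ and $k$. Let $\Vk$, respectively $\Vc$, be the set of vertices $l$ for which at least one of the maps
\[
H^*(X_l)\to H^*(A_l),\qquad H^*_{G_l}(X_l)\to H^*_{G_l}(A_l)
\]
has nonzero kernel, respectively cokernel. Our first result answers Question~\ref{q1}.

\begin{theorema}\label{thA}
Let $G_1,\ldots,G_m$ be compact Lie groups and let $k$ be any field. Then the following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $G$ acts equivariantly formally on $Z$;
\item whenever $Y\in\{X_i,A_i,(X_i,A_i)\}$ is detected by a triple $(i,\sigma,J)$ with $\sigma\subseteq\Vk$ and $J\subseteq\Vc$, the group $G_i$ acts equivariantly formally on $Y$.
\end{enumerate}
\end{theorema}

This also settles the question for every subtorus of $G$ (Proposition~\ref{p_diag}). For flag complexes, condition (b) can be read off from the graph of $K$ (Theorem~\ref{t_flag}).

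The same triples answer Question~\ref{q2}. Suppose that each $G_l$ is a torus $T_l$. Let $a_l$, respectively $b_l$, be the least codimension of a subtorus $L\subseteq T_l$ for which $H^*_L(X_l)\to H^*_L(A_l)$ has nonzero kernel, respectively cokernel. Throughout, $\min\varnothing=\infty$.

\begin{theorema}\label{thB}
Over any field, the action of $T=T_1\times\cdots\times T_m$ on $Z$ satisfies
\[
\syz_T(Z)=\min\Big\{\syz_{T_i}(Y)+\sum_{l\in\sigma}a_l+\sum_{l\in J}b_l\ :\ (i,\sigma,J)\text{ detects }Y\Big\}.
\]
In particular, $H^*_{T^I}(\ZK)$ is a $j$th syzygy if and only if $K_{\sigma,J}\sm(I\cap J)\hookrightarrow K_{\sigma,J}$ is zero on $\rH^*(-;k)$ for all disjoint $\sigma\subseteq I$ and $J\subseteq[m]$ with $|I\cap J|\leqslant j$.
\end{theorema}

The criterion \eqref{e_AB} is recovered from the case $j=|I|$; see Remark~\ref{r_recover}.

Next let $H\subseteq T^m$ be any subtorus, with weights $\ell_1,\ldots,\ell_m\in H^2(BH;k)$. By \cite[Proposition~5.6]{AB}, equivariant formality of its action on $\ZK$ depends only on the set $I=\{i:\ell_i\neq0\}$. This is false for torsion-freeness (Example~\ref{ex_matroid}), and the right invariant is the rank function $\rk(U)=\dim\operatorname{span}_k\{\ell_i:i\in U\}$. For disjoint $\tau,V\subseteq I$ and for $W\subseteq[m]\sm I$, the maps $\rho$ with the usual Koszul signs form a complex
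\[
D(\tau,V,W)\colon\quad 0\to\rH^*(K_{\tau,W})\to\bigoplus_{i\in V}\rH^*(K_{\tau\cup i,W})\to\cdots\to\rH^*(K_{\tau\cup V,W})\to0 .
\]
We index it homologically, with $\rH^*(K_{\tau\cup V,W})$ in degree $0$.

\begin{theorema}\label{thC}
Let $H\subseteq T^m$ be a subtorus and let $j\geqslant1$. Over any field, $H^*_H(\ZK)$ is a $j$th syzygy if and only if
\[
H_q\big(D(\tau,V,W)\big)=0\quad\text{for all }\tau,V,W\text{ and all }q>\max\big(0,\,\rk(I\sm\tau)-j\big).
\]
In particular, $\syz_H(\ZK)$ depends on $H$ only through the matroid of $\ell_1,\ldots,\ell_m$.
\end{theorema}

The closest earlier result is Franz's criterion~\cite[Theorem~1.3]{F2} for locally standard smooth actions, with real coefficients. For $H=T^I$, Theorem~\ref{thC} is a simplicial counterpart of that criterion. The new point is that the same complexes serve for all subtori with support $I$, although their actions may have disconnected isotropy groups.

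Finally, we determine which values are taken in Theorem~\ref{thB}. Recall that $\ZK$ is a closed topological manifold when $K$ is a simplicial sphere~\cite[Theorem~4.1.4]{BP}.

\begin{theorema}\label{thD}
Let $0\leqslant j<r$ and let $k$ be any field.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item There is a simplicial ball $K$ with a set $I$ of $r$ vertices such that $\syz_{T^I}(\ZK)=j$.
\item There is a simplicial sphere with this property if and only if $2j<r$.
\end{enumerate}
\end{theorema}

The bound $2j<r$ was proved for rational Poincar\'e duality spaces in \cite{AFP}, and Franz showed that big polygon spaces attain it~\cite{F1}. By Theorem~\ref{thD} it is also attained by moment-angle manifolds.

\section{Preliminaries and notation}

We fix a field $k$, which is used for all coefficients and tensor products. Every element of $[m]$ is assumed to be a vertex of $K$. If $\sigma\notin K$ then $K_{\sigma,J}$ has no faces and its reduced cohomology is zero. In contrast, $\rH^{-1}(\{\varnothing\})=k$. The complexes $K_{\sigma,J}$ and $K_{\sigma\cup i,J}$ are the deletion and link of $i$ in $K_{\sigma,J\cup i}$, so there is an exact sequence
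\begin{equation}\label{e_les}
\cdots\to\rH^{n-1}(K_{\sigma\cup i,J})\xrightarrow{\ \gamma_i\ }\rH^n(K_{\sigma,J\cup i})\longrightarrow\rH^n(K_{\sigma,J})\xrightarrow{\rho_{i,\sigma,J}}\rH^n(K_{\sigma\cup i,J})\to\cdots.
\end{equation}

A finitely generated module $M$ over a polynomial ring $R$ is a \emph{$j$th syzygy} if there is an exact sequence $0\to M\to F_1\to\cdots\to F_j$ with each $F_n$ finite free. By \cite[\S16.E]{BV} and the Auslander--Buchsbaum formula, this holds if and only if every prime $\pp$ satisfies
\begin{equation}\label{e_depth}
\depth M_\pp\geqslant\min(j,\hgt\pp),\quad\text{or equivalently}\quad \pd M_\pp\leqslant\max(0,\hgt\pp-j).
\end{equation}
Thus a graded module has order $\infty$ exactly when it is free, and the order of a direct sum is the least order of a summand.

Spaces are compactly generated. For a closed subgroup $L\subseteq G$ we use the Borel construction $Y_{hL}=(EG\times Y)/L$. Up to equivariant homotopy equivalence, finite equivariant CW pairs are preserved by restricting the group~\cite{I}. We abbreviate ``equivariantly formal'' to \emph{formal}. If $G$ acts formally then so does $L$. Moreover, by the Leray--Hirsch theorem, classes in $H^*_G(Y)$ that lift a basis of $H^*(Y)$ then restrict to an $H^*(BL)$-basis of $H^*_L(Y)$.

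For a compact abelian Lie group $H$, let $H^\flat$ be its identity component if $\operatorname{char}k=0$, and the subgroup $\{h:h^p=1\}$ if $\operatorname{char}k=p$. Since $H^2(BH;\mathbb Z)$ is the character group of $H$, a character $\chi$ satisfies
\begin{equation}\label{e_chern}
c_1(\chi)=0\text{ in }H^2(BH;k)\iff \chi\text{ is trivial on }H^\flat.
\end{equation}
We will need the following standard fact.

\begin{lemma}\label{l_flat}
A torus $T$ acts formally on a finite $T$-CW complex or pair $Y$ if and only if $T^\flat$ does.
\end{lemma}

\begin{proof}
We may assume $\operatorname{char}k=p$. The bundle $Y_{hT^\flat}\to Y_{hT}$ is pulled back from $BT^\flat\to BT$, a principal torus bundle whose Chern classes are divisible by $p$. By Leray--Hirsch, the image of $H^*_T(Y)$ generates $H^*_{T^\flat}(Y)$ over $H^*(BT^\flat)$. Hence the two have the same image in $H^*(Y)$.
\end{proof}

\section{Splitting a polyhedral product at a vertex}

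In this section we describe how the homology of $Z$ depends on a single pair. The method is the chain-level form of the Cartan formula of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}, in which the complexes $K_{\sigma,J}$ already appear. That formula involves choices at every vertex. We make no choice at the vertex $i$, and obtain a splitting that is natural there.

No groups act in this section. The $A_l\subseteq X_l$ are arbitrary closed cofibrations with $A_l\ne\varnothing$, so that the results apply to Borel constructions.

\begin{proposition}\label{p_split}
Fix a vertex $i$ and the pairs $(X_l,A_l)$ for $l\neq i$. There is a map $\varphi$ of graded vector spaces and an isomorphism
\[
H_*(Z)\cong \big(H_*(X_i)\otimes\im\varphi\big)\oplus\big(H_*(A_i)\otimes\coker\varphi\big)\oplus\big(H_*(X_i,A_i)\otimes\ker\varphi\big),
\]
natural in $(X_i,A_i)$. The map $\varphi$ is a direct sum of shifted duals of maps $\rho_{i,\sigma,J}$. The triples occurring in this sum are exactly those for which
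\begin{equation}\label{e_occurs}
H^*(X_l)\to H^*(A_l)\text{ has nonzero kernel for all $l\in\sigma$ and nonzero cokernel for all $l\in J$.}
\end{equation}
\end{proposition}

\begin{proof}
Given pairs of chain complexes $P_l=(C_l\supseteq D_l)$, let $P^K\subseteq\bigotimes_lC_l$ be the sum, over $\tau\in K$, of the tensor products having $C_l$ in the positions $l\in\tau$ and $D_l$ elsewhere. This construction is additive in each $P_l$. For the singular chains $P_l=(C_*(X_l),C_*(A_l))$, the shuffle map $P^K\to C_*(Z)$ is natural in the pairs. It is a quasi-isomorphism by the Eilenberg--Zilber theorem when $K$ has one facet, and by Mayer--Vietoris and induction on the number of faces in general.

Let $E$ be the contractible complex $ky\to kx$ with $dy=x$. We claim that every pair $(C,D)$ is a direct sum of shifts of
\begin{equation}\label{e_types}
(k,k),\qquad(k,0),\qquad(E,kx),\qquad(E,E),\qquad(E,0).
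\end{equation}
Contractible complexes of vector spaces are both injective and projective. We may therefore split off the contractible parts of $D$ and of $C/D$, which give the last two types. What remains is $H(D)\oplus H(C/D)$ with the connecting map as differential, and a choice of bases proves the claim. The first three types correspond to bases of the image, cokernel and kernel of $H(D)\to H(C)$, respectively.

Apply the construction above to the pairs $P_l$ with $l\ne i$. Let $Q$ be the result for the deletion of $i$ in $K$, and let $Q'\subseteq Q$ be the result for the link of $i$. Moving the $i$th factor to the front gives
\[
P^K\cong C_i\otimes Q'+D_i\otimes Q .
\]
Let $\varphi\colon H(Q')\to H(Q)$ be the induced map, and decompose $(Q,Q')$ as in \eqref{e_types}. The first two types contribute $C_i$ and $D_i$ to $P^K$. The third contributes $C_i\otimes kx+D_i\otimes E$, which maps onto $C_i/D_i$ with contractible kernel. The last two contribute contractible complexes. This gives the splitting, which is natural because $(Q,Q')$ does not involve $(X_i,A_i)$.

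To identify $\varphi$, decompose each $P_l$ with $l\neq i$. Then $(Q,Q')$ is a direct sum over all choices of one summand at each such $l$. If a chosen summand has one of the last two types, both complexes are contractible. Otherwise let $\sigma$ be the set of positions of type $(k,0)$ and let $J$ be the set of positions of type $(E,kx)$. A basis tensor is determined by the set $\tau\subseteq J$ of positions containing $y$. It lies in $Q$ if and only if $\sigma\cup\tau\in K$, and in $Q'$ if and only if $\sigma\cup\tau\cup i\in K$. So, up to a shift, this summand is the pair of augmented chain complexes of $(K_{\sigma,J},K_{\sigma\cup i,J})$. The type $(k,k)$ is available at every $l$, since $A_l\neq\varnothing$. Hence a given $(\sigma,J)$ occurs exactly when \eqref{e_occurs} holds.
\end{proof}

A map is surjective on cohomology exactly when it is injective on homology, so we obtain the following.

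\begin{corollary}\label{c_onto}
Consider a map of pairs $(X_i',A_i')\to(X_i,A_i)$, together with the identity at all other vertices. The induced map $H^*(Z)\to H^*(Z')$ is surjective if and only if $H^*(Y)\to H^*(Y')$ is surjective for every $Y\in\{X_i,A_i,(X_i,A_i)\}$ that is detected by a triple satisfying \eqref{e_occurs}.\qed
\end{corollary}

\section{Equivariant formality}

\subsection{Product actions}
For closed subgroups $L_l\subseteq G_l$ with product $L$, the space $Z_{hL}$ is the polyhedral product over $K$ of the pairs $\big((X_l)_{hL_l},(A_l)_{hL_l}\big)$. Corollary~\ref{c_onto} therefore applies whenever we shrink a single factor of $L$.

\begin{proof}[Proof of Theorem~\ref{thA}]
Write $G^U=\prod_{l\in U}G_l$. We claim that $G$ acts formally if and only if
\begin{equation}\label{e_step}
H^*_{G^{U\cup i}}(Z)\longrightarrow H^*_{G^U}(Z)
\end{equation}
is surjective for all $U\subseteq[m]$ and $i\notin U$. This is sufficient because $H^*_G(Z)\to H^*(Z)$ is a composite of such maps. Conversely, if $G$ acts formally then the image of $H^*_G(Z)$ generates $H^*_{G^U}(Z)$ over $H^*(BG^U)$. As $H^*(BG)\to H^*(BG^U)$ is surjective, so is $H^*_G(Z)\to H^*_{G^U}(Z)$, and hence so is \eqref{e_step}.

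By Corollary~\ref{c_onto}, the map \eqref{e_step} is surjective if and only if $G_i$ acts formally on every $Y$ detected by a triple $(i,\sigma,J)$ satisfying \eqref{e_occurs}. Here \eqref{e_occurs} is read in equivariant cohomology for $l\in U$, and in ordinary cohomology for $l\notin U$. Since $\sigma$ and $J$ are disjoint, a triple satisfies this for some $U\subseteq[m]\sm i$ exactly when $\sigma\subseteq\Vk$ and $J\subseteq\Vc$.
\end{proof}

The next corollary treats real, complex and quaternionic moment-angle complexes together.

\begin{corollary}\label{c_discs}
Let $(X_l,A_l)$ be the unit disc and sphere in a nonzero $k$-orientable orthogonal representation of $G_l$. Let $I$ be the set of $l$ for which the Euler class in $H^*(BG_l)$ is nonzero. Then $G$ acts formally on $Z$ if and only if $\rho_{i,\sigma,J}$ is injective for all triples with $\sigma\cup i\subseteq I$.
\end{corollary}

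\begin{proof}
Each disc is formal, and so is each pair by the Thom isomorphism. By the Gysin sequence, $A_l$ is formal exactly when $l\notin I$, and $\Vk=I$. Clearly $\Vc=[m]$.
\end{proof}

\subsection{Subgroups}
A closed subgroup $H\subseteq G$ acts on each pair through a projection. Its action on $Z$ is the restriction to the diagonal of an $H^m$-action, to which Theorem~\ref{thA} applies. The following fixed point argument is used for $(D^1,S^0)^K$ in~\cite{AG}.

\begin{proposition}\label{p_diag}
Let $H$ be a torus, or an elementary abelian $p$-group with $p=\operatorname{char}k$. Then $H$ acts formally on $Z$ if and only if $H^m$ does.
\end{proposition}

\begin{proof}
By Lemma~\ref{l_flat} we may assume $H=H^\flat$. Such a group acts formally if and only if $Z$ and its fixed point set have the same total Betti number~\cite[\S3.10]{AP}. The same is true of $H^m$, and the two groups have the same fixed points.
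\end{proof}

For moment-angle complexes we can allow disconnected groups.

\begin{corollary}
Let $H\subseteq T^m$ be any closed subgroup, and let $I$ be the set of coordinates on which $H^\flat$ is nontrivial. Then $H$ acts formally on $\ZK$ if and only if $T^I$ does.
\end{corollary}

\begin{proof}
By \eqref{e_chern} and Corollary~\ref{c_discs}, formality is the same condition for $H^m$, for $(H^\flat)^m$ and for $T^I$. If $H^m$ acts formally then so does $H$. If $H$ does, then so does $H^\flat$, and hence so does $(H^\flat)^m$ by Proposition~\ref{p_diag}.
\end{proof}

\subsection{The flag case}
The next result extends \cite[Theorem~C]{AB} and \cite[Theorem~1.2]{AG} to arbitrary pairs and groups.

\begin{theorem}\label{t_flag}
Let $K$ be flag. Then $G$ acts formally on $Z$ if and only if every vertex $i$ satisfies the following:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $X_i$ is formal;
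\item if $A_i$ is not formal, then $i$ is adjacent to all of $\Vk\sm i$, and to both ends of every missing edge contained in $\Vc\sm i$;
\item if $(X_i,A_i)$ is not formal, then $i$ is adjacent to all of $\Vc\sm i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The triple $(i,\varnothing,\varnothing)$ detects $X_i$. If $l$ is not adjacent to $i$, then $(i,\{l\},\varnothing)$ detects $A_i$ and $(i,\varnothing,\{l\})$ detects $(X_i,A_i)$. If moreover $\{l,l'\}$ is a missing edge with $l'\neq i$, then $(i,\varnothing,\{l,l'\})$ detects $A_i$. So the conditions are necessary, by Theorem~\ref{thA}.

Conversely, take a triple with $\sigma\subseteq\Vk$ and $J\subseteq\Vc$. If $\sigma\notin K$ it detects nothing. Otherwise $K_{\sigma,J}=K_{J'}$, where $J'$ consists of the vertices of $J$ adjacent to all of $\sigma$.

Suppose the adjacencies in (2) hold, so that $\sigma\cup i\in K$. If $i$ is adjacent to all of $J'$, then $\rho_{i,\sigma,J}$ is the identity. If $l\in J'$ is not adjacent to $i$, then $l$ lies in no missing edge of $K_{J'}$, which is therefore a cone. In both cases $A_i$ is not detected. If the adjacencies in (3) hold, then $\rho_{i,\sigma,J}$ is the identity or has zero target, according to whether or not $\sigma\cup i\in K$. So $(X_i,A_i)$ is not detected. Theorem~\ref{thA} completes the proof.
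\end{proof}

\begin{example}
Let $k=\mathbb F_p$ with $p$ odd, let $A_l=\mathbb Z/p$, and let $X_l$ be the cone on $A_l$. Let $G_l=\mathbb Z/p$ act by translation for $l\in I$, and let $G_l$ be trivial otherwise. For $l\in I$ the pair is not formal, since $H^1_{G_l}(X_l,A_l)\cong k$ cannot surject onto $H^1(X_l,A_l)\cong k^{p-1}$. Also $\Vc=[m]$. So for flag $K$ the action is formal exactly when every $i\in I$ is a cone vertex of $K$. This is strictly stronger than the condition for $p=2$, as is seen by taking $K$ to be two points and $|I|=1$.
\end{example}

\section{Syzygies for products of tori}

In this section we prove Theorem~\ref{thB}. Allday, Franz and Puppe characterised syzygies in characteristic zero by the surjectivity of restriction to subtori~\cite[Theorem~5.7]{AFP}. We need a version that holds over any field and involves only \emph{product subgroups} $L_1\times\cdots\times L_n$ of $T=T_1\times\cdots\times T_n$.

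\begin{lemma}\label{l_restrict}
Let $Y$ be a finite $T$-CW complex or pair whose isotropy groups are product subgroups. Then $\syz_T(Y)$ is the least codimension of a product subtorus $L\subseteq T$ such that $H^*_L(Y)\to H^*_{L'}(Y)$ fails to be surjective for some product subtorus $L'$ of codimension one in $L$.
\end{lemma}

\begin{proof}
Fix a product subtorus $L$, and put $R=H^*(BL)$ and $M=H^*_L(Y)$. The subtori $L'$ in question are the kernels of the primitive characters $\chi$ of single factors $L_i$. Call the nonzero classes $e=c_1(\chi)\in R$ \emph{special}. We have $H^*(BL')=R/e$. By the Gysin sequence, $M\to H^*_{L'}(Y)$ is surjective if and only if $e$ is a nonzerodivisor on $M$, and in that case $H^*_{L'}(Y)=M/eM$.

We first show that $M[1/f]$ is free over $R[1/f]$ for some product $f$ of special classes. Consider an orbit $T/T_y$ that is not fixed by $L^\flat$. Some factor $N$ of the product subgroup $L_y=L\cap T_y$ then satisfies $N^\flat\subsetneq L_i^\flat$. Choose a character of $L_i$ that is trivial on $N^\flat$ but not on $L_i^\flat$. By \eqref{e_chern}, its Chern class is a nonzero multiple of a special class and vanishes in $H^*(BL_y)$. As an $L$-space, $T/T_y$ is the product of $L/L_y$ and a torus with trivial action, so this class annihilates $H^*_L(T/T_y)$.

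Let $f$ be a product of such classes, one for each equivariant cell outside $Y^{L^\flat}$. Then $M[1/f]\cong H^*_L(Y^{L^\flat})[1/f]$. Since $L^\flat$ acts trivially on $Y^{L^\flat}$, Lemma~\ref{l_flat} shows that $H^*_L(Y^{L^\flat})$ is free, as required.

Now let $j\geqslant1$. We claim that $M$ is a $j$th syzygy if and only if every special $e$ is a nonzerodivisor on $M$ and $M/eM$ is a $(j-1)$st syzygy over $R/e$. At a prime containing a nonzerodivisor $e$, reduction modulo $e$ lowers both depth and height by one. Since first syzygies are torsion-free, \eqref{e_depth} gives the forward implication. It also gives the converse, because $M$ is free at every prime that contains no special class.

By induction on $j$, the module $H^*_T(Y)$ is a $j$th syzygy if and only if all the maps $H^*_L(Y)\to H^*_{L'}(Y)$ with $\operatorname{codim}L<j$ are surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
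The isotropy groups of $Z$ are product subgroups, so Lemma~\ref{l_restrict} applies. Subtori $L'\subset L$ as in that lemma differ in a single factor, say the $i$th. By Corollary~\ref{c_onto}, the map $H^*_L(Z)\to H^*_{L'}(Z)$ fails to be surjective exactly when some triple $(i,\sigma,J)$ detects some $Y$ such that
\begin{itemize}
\item $H^*_{L_i}(Y)\to H^*_{L_i'}(Y)$ is not surjective, and
\item $H^*_{L_l}(X_l)\to H^*_{L_l}(A_l)$ has nonzero kernel for $l\in\sigma$ and nonzero cokernel for $l\in J$.
\end{itemize}
Once the triple and $Y$ are fixed, these are independent conditions on the factors of $L$. The least possible codimension of $L_i$ is $\syz_{T_i}(Y)$, by Lemma~\ref{l_restrict} with $n=1$. The least possible codimension of $L_l$ is $a_l$ for $l\in\sigma$, is $b_l$ for $l\in J$, and is $0$ for the remaining $l$. This proves the formula.

For the $T^I$-action on $\ZK$ we have $(a_l,b_l)=(0,1)$ if $l\in I$, and $(a_l,b_l)=(\infty,0)$ otherwise. The only $Y$ of finite order are the circles $A_i$ with $i\in I$, and these have order $0$. Hence
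\begin{equation}\label{e_ZK}
\syz_{T^I}(\ZK)=\min\big\{|I\cap J|\ :\ \sigma\cup i\subseteq I\text{ and }\rho_{i,\sigma,J}\text{ is not injective}\big\}.
\end{equation}
It remains to express this in terms of face deletions. For $F\subseteq J$, the cochains of $K_{\sigma,J}$ relative to $K_{\sigma,J}\sm F$ are those supported on faces containing $F$. Their inclusion induces a map
\[
\gamma_F\colon\rH^{*-|F|}(K_{\sigma\cup F,J\sm F})\longrightarrow\rH^*(K_{\sigma,J}),
\]
which is surjective exactly when $K_{\sigma,J}\sm F\hookrightarrow K_{\sigma,J}$ is zero on cohomology. Up to sign, $\gamma_F$ is the composite in any order of the maps $\gamma_i$ from \eqref{e_les} with $i\in F$. Each $\gamma_i$ is surjective exactly when the corresponding map $\rho$ is injective.

If \eqref{e_ZK} is at least $j$, then for $\sigma\subseteq I$ and $|I\cap J|\leqslant j$ all factors of $\gamma_{I\cap J}$ are surjective. Conversely, suppose all these maps $\gamma_{I\cap J}$ are surjective, and take a triple with $\sigma\cup i\subseteq I$ and $|I\cap J|<j$. Factor the surjection $\gamma_{(I\cap J)\cup i}$ onto $\rH^*(K_{\sigma,J\cup i})$ with $\gamma_i$ last. Then $\gamma_i$ is surjective, so $\rho_{i,\sigma,J}$ is injective.
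\end{proof}

\begin{remark}\label{r_recover}
For $j=|I|$ it is enough to check $\sigma=\varnothing$, which gives \eqref{e_AB}. To see this, use induction on $|\sigma|$. Write $\sigma=\sigma'\sqcup\{l\}$ and $F=I\cap J$, and consider the exact sequence
\[
\rH^*(K_{\sigma',J})\xrightarrow{\ \rho\ }\rH^*(K_{\sigma,J})\xrightarrow{\ \gamma_l\ }\rH^{*+1}(K_{\sigma',J\cup l}).
\]
By induction, $\gamma_l\gamma_F=\pm\gamma_{F\cup l}$ maps onto the third term, and $\gamma_F$ maps onto the first. Since $\rho$ commutes with $\gamma_F$, it follows that $\gamma_F$ maps onto the middle term.
\end{remark}

\begin{remark}
If $\operatorname{char}k=2$, this section applies equally to elementary abelian $2$-groups. One replaces subtori by subgroups and $c_1$ by $w_1$. In particular, \eqref{e_ZK} also gives the syzygy order of the $(\mathbb Z/2)^I$-action on $(D^1,S^0)^K$.
\end{remark}

\section{Arbitrary subtori acting on \texorpdfstring{$\ZK$}{ZK}}

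Let $S=H^*(BT^m)=k[v_1,\ldots,v_m]$, write $v_U=\prod_{i\in U}v_i$, and let $k[K]$ be the Stanley--Reisner ring. For every subtorus $H\subseteq T^m$, the Hirsch--Brown model of \cite[Theorem~4.10]{AB} gives an isomorphism of $H^*(BH)$-modules
\begin{equation}\label{e_tor}
H^*_H(\ZK)\cong\Tor^S_*\big(k[K],H^*(BH)\big).
\end{equation}
See also \cite{PZ} for the coordinate case. Fix $H$, let $I=\{i:\ell_i\ne0\}$, and put
\[
S_I=S/(v_i:i\notin I),\qquad R=H^*(BH),\qquad M=\Tor^S_*(k[K],S_I),\qquad N=\Tor^S_*(k[K],R).
\]
The ring $R$ is a quotient of $S_I$ by linear forms. For any quotient $R'$ of $S_I$ there is a change of rings spectral sequence
\begin{equation}\label{e_ss}
\Tor^{S_I}_*(M,R')\Longrightarrow\Tor^S_*(k[K],R').
\end{equation}
We first compute the local projective dimensions of $M$. For $U\subseteq I$ write $\pp_U=(v_i:i\in U)\subseteq S_I$ and $p(U)=\pd M_{\pp_U}$, with $\pd 0=-\infty$.

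\begin{lemma}\label{l_pd}
The number $p(U)$ is the supremum of those $q$ for which $H_q(D(I\sm U,V,W))\neq0$ for some $V\subseteq U$ and $W\subseteq[m]\sm I$. For any prime $\pp$ of $S_I$ we have $\pd M_\pp=p(\{i\in I:v_i\in\pp\})$.
\end{lemma}

\begin{proof}
A finitely generated multigraded module has a monomial annihilator. So $\pp$ lies in its support if and only if $\pp_U$ does, where $U=\{i:v_i\in\pp\}$. Applying this to the modules $\operatorname{Ext}^n_{S_I}(M,S_I)$ proves the second assertion.

The module $M$ is the Koszul homology of $k[K]$ on the variables outside $I$. If $a\in\mathbb N^I$ has support $\sigma$, then the part of $k[K]$ of $I$-degree $a$ is $v^ak[K_{\sigma,[m]\sm I}]$. We apply Hochster's formula~\cite[\S3.2]{BP}, which is natural for inclusions of complexes. It shows that the part of $M$ of $I$-degree $a$ is $\bigoplus_W\rH^*(K_{\sigma,W})$. Moreover $v_i$ acts on this part by the identity if $i\in\sigma$, and by the maps $\rho_{i,\sigma,W}$ otherwise.

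Now $p(U)$ is the supremum of those $q$ for which the Koszul homology $H_q((v_i)_{i\in U};M)$ is nonzero at $\pp_U$, or equivalently is nonzero after inverting $v_{I\sm U}$. So we need only consider degrees $a$ with $a_i=1$ for all $i\in I\sm U$. If $a_i\geqslant2$ for some $i\in U$, the Koszul complex in degree $a$ is the cone of an isomorphism. Otherwise it is $\bigoplus_WD(I\sm U,V,W)$, where $V=\{i\in U:a_i=1\}$.
\end{proof}

The key step is that torsion-freeness of $N$ forces \eqref{e_ss} to collapse.

\begin{lemma}\label{l_lift}
If $N$ is torsion-free over $R$, then $\Tor^{S_I}_{>0}(M,R)=0$.
\end{lemma}

\begin{proof}
Write $R=S_I/(\theta_1,\ldots,\theta_c)$ with linearly independent linear forms $\theta_t$. Put $R_t=S_I/(\theta_1,\ldots,\theta_t)$ and $M_t=\Tor^S_*(k[K],R_t)$. The monomial $v_I$ is nonzero in each of the domains $R_t$, since its image in $R$ is $\prod_{i\in I}\ell_i$. The module $M[1/v_I]$ is free, being multigraded over a Laurent polynomial ring. So $M_t[1/v_I]$ is free over $R_t[1/v_I]$, by \eqref{e_ss}. There are also exact sequences
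\[
0\to M_{t-1}/\theta_tM_{t-1}\to M_t\to(0:_{M_{t-1}}\theta_t)\to0 .
\]
Suppose that $M_t$ is torsion-free over $R_t$. Let $\Gamma$ be the $R_{t-1}$-torsion submodule of $M_{t-1}$; it is annihilated by a power of $v_I$. Since $\theta_t$ is a nonzerodivisor on $M_{t-1}/\Gamma$, the module $\Gamma/\theta_t\Gamma$ embeds in $M_{t-1}/\theta_tM_{t-1}$, and hence in $M_t$. But $v_I$ is a nonzerodivisor on $M_t$, so $\Gamma=\theta_t\Gamma$. The graded Nakayama lemma gives $\Gamma=0$.

Thus $M_{t-1}$ is torsion-free, and $M_t=M_{t-1}/\theta_tM_{t-1}$. By descending induction from $M_c=N$, the sequence $\theta_1,\ldots,\theta_c$ is $M$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
By \eqref{e_tor} and Lemma~\ref{l_pd}, we must show that $N$ is a $j$th syzygy if and only if
\begin{equation}\label{e_pU}
p(U)\leqslant\max(0,\rk(U)-j)\quad\text{for all }U\subseteq I.
\end{equation}
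Given a prime $\qq$ of $R$, let $\pp$ be its preimage in $S_I$ and let $U_\qq=\{i\in I:\ell_i\in\qq\}$. Then $\pd M_\pp=p(U_\qq)$ and $\rk(U_\qq)\leqslant\hgt\qq$.

We claim that each of the two conditions implies $\Tor^{S_I}_{>0}(M,R)=0$. For the syzygy condition this is Lemma~\ref{l_lift}. Assume \eqref{e_pU}, and suppose that $\qq$ is minimal in the support of $\Tor^{S_I}_{>0}(M,R)$. Tensor a minimal free resolution of $M_\pp$ with $R_\qq$. The result is a free complex of length $p(U_\qq)\leqslant\hgt\qq=\depth R_\qq$, whose homology in positive degrees has finite length. By the acyclicity lemma~\cite[Lemme~1.8]{PS}, such a complex has no homology in positive degrees. This contradiction proves the claim.

We may therefore assume this vanishing. Then $N\cong M\otimes_{S_I}R$ by \eqref{e_ss}, and a minimal resolution of $M_\pp$ reduces to one of $N_\qq$. Hence $\pd N_\qq=p(U_\qq)$ for all $\qq$. It follows that \eqref{e_pU} implies \eqref{e_depth} for $N$. Conversely, suppose that $N$ satisfies \eqref{e_depth}. Given $U$, take $\qq=(\ell_i:i\in U)$, which has height $\rk(U)$. Since $U\subseteq U_\qq$, we get
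\[
p(U)\leqslant p(U_\qq)=\pd N_\qq\leqslant\max(0,\rk(U)-j).\qedhere
\]
\end{proof}

\begin{example}\label{ex_matroid}
Let $K$ have Stanley--Reisner ideal $(v_1v_5,v_2v_5,v_3v_6,v_4v_6)$, and let $I=\{1,2,3,4\}$. The description of $M$ in the proof of Lemma~\ref{l_pd} gives, up to shifts,
\[
M\cong S_I\oplus(v_1,v_2)\oplus(v_3,v_4)\oplus(v_1,v_2)(v_3,v_4).
\]
So $p(U)$ counts how many of $\{1,2\}$ and $\{3,4\}$ lie in $U$. The subtori $\{t_1=t_3\}$ and $\{t_1=t_2\}$ of $T^I$ have the same dimension and the same fixed points. By \eqref{e_pU}, the equivariant cohomology is torsion-free for the first, and has torsion for the second.
\end{example}

\begin{corollary}\label{c_flag_syz}
If $K$ is flag, then $\syz_H(\ZK)\in\{0,1,\infty\}$ for every subtorus $H\subseteq T^m$.
\end{corollary}

\begin{proof}
Suppose $\syz_H(\ZK)\geqslant2$. Since $\rk(U)\leqslant|U|$, Theorem~\ref{thC} gives $\syz_{T^I}(\ZK)\geqslant2$. Applying \eqref{e_ZK} to the triples $(i,\{l\},\varnothing)$ shows that the vertices of $I$ are pairwise adjacent. A missing edge $J$ therefore has $|I\cap J|\leqslant1$. Applying \eqref{e_ZK} to $(i,\varnothing,J)$ shows that each $i\in I\sm J$ is adjacent to both ends of $J$. By Theorem~\ref{t_flag} the module $M$ is free, and hence so is $N$.
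\end{proof}

\section{Realising all syzygy orders}

In this section we prove Theorem~\ref{thD}. As with big polygon spaces~\cite{F1}, the modules that appear are syzygies of the residue field. Our complexes belong to the family of balls and spheres constructed by Murai~\cite{M}.

Fix $0\leqslant j<r$, and now write $R=k[v_1,\ldots,v_r]$. Let
\[
\Phi_j=\big(R\otimes\Lambda^{j+1}k^r\longrightarrow R\otimes\Lambda^jk^r\big),\qquad e_A\longmapsto\sum_{l\in A}\pm v_le_{A\sm l},
\]
be the indicated two-term piece of the Koszul resolution of $k$. Its cokernel has depth $j$ and is free away from the origin, and its kernel is a $(j+2)$nd syzygy. So $H_*(\Phi_j)$ has order exactly $j$. The dual of $\Phi_j$ is $\Phi_{r-1-j}$, up to a shift.

Call a finite free $R$-complex \emph{negligible} if it is homotopy equivalent to one with zero differential. Setting a nonempty set of the variables equal to $1$ turns the Koszul complex into one isomorphic to the Koszul complex on $(1,0,\ldots,0)$. It therefore makes $\Phi_j$ negligible.

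\subsection{Reducing a polarisation}
Let $x=(x_1,\ldots,x_r)$, and let $y$ be a further list of variables. Let $F$ be a finite complex of free $k[x,y]$-modules with homogeneous bases in nonnegative multidegrees. Define a complex $\overline F$ of free $R$-modules on the same bases, as follows. Consider a matrix entry from a basis element of degree $\alpha$ to one of degree $\beta$. If $\alpha$ and $\beta$ differ only in $x$-coordinates $l$ with $(\alpha_l,\beta_l)=(2,1)$, keep the entry and replace each $x_l$ by $v_l$. Otherwise replace the entry by $0$.

Equivalently, we polarise $F$, replacing $x_l^a$ by $x_{l,1}\cdots x_{l,a}$ in all degrees and likewise for $y$. We then put $x_{l,2}=v_l$ and set all other variables to zero. This is an additive functor, so it preserves homotopy equivalences.

For a bounded complex $C$ of finitely generated $\mathbb N^r$-graded $k[x]$-modules, define $\overline C$ by applying this functor to a finite free resolution of $C$. Up to homotopy equivalence, $\overline C$ depends only on the quasi-isomorphism type of $C$.

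Let $Q$ be a quotient of $k[x,y]$ by a monomial ideal, with minimal resolution $F$. Let $k[B]$ be its polarisation, and put $I=\{x_{1,2},\ldots,x_{r,2}\}$. The polarisation of $F$ is the minimal resolution of $k[B]$~\cite{GPW}. Also $\overline F$ depends only on $F/(y)F$, which is quasi-isomorphic over $k[x]$ to the Koszul complex $\Kos(y;Q)$. Together with \eqref{e_tor}, this gives
\begin{equation}\label{e_pol}
H^*_{T^I}(\mathcal Z_B)\cong H_*(\overline F),\qquad \overline F\simeq\overline{\Kos(y;Q)}.
\end{equation}
A \emph{box module} is a tensor product $\bigotimes_l x_l^{\alpha_l}k[x_l]/(x_l^{\beta_l})$ with $\alpha_l<\beta_l$. It is resolved by the tensor product of the inclusions $(x_l^{\beta_l})\subset(x_l^{\alpha_l})$, whose basis elements lie at the \emph{corners} $\prod_l\{\alpha_l,\beta_l\}$. Call it \emph{thick} if $(\alpha_l,\beta_l)\neq(1,2)$ for all $l$. If $C$ is a thick box module, then $\overline C$ is negligible.

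\subsection{The construction}
Write $\one_A\in\{0,1\}^r$ for the indicator vector of $A\subseteq[r]$, and $\one$, $\two$ for the constant vectors. Define subsets of $\{0,1,2,3\}^r$ by
\[
W_A=\begin{cases}
\{b\,:\,b_l=1\text{ for }l\in A,\ \ b_l\in\{2,3\}\text{ for }l\notin A\}&\text{if }|A|=j+1,\\
\{b\,:\,b_l\in\{0,1\}\text{ for }l\in A,\ \ b_l=2\text{ for }l\notin A\}&\text{if }|A|=j,
\end{cases}
\]
and let $W$ be their disjoint union.

The set $W$ is convex in the product order. Indeed, suppose $b\leqslant b''\leqslant b'$ with $b\in W_A$ and $b'\in W_{A'}$, so that $A\supseteq A'$. If $A=A'$ then $b''\in W_A$. Otherwise $|A|=j+1$ and $|A'|=j$, which forces $\one\leqslant b''\leqslant\two$. Then $b''$ is $\two-\one_A$ or $\two-\one_{A'}$, and both lie in $W$.

Consider the order-preserving surjection
\[
\pi\colon\Omega=\{0,1,2\}^r\times\{0,1,2,3\}^r\longrightarrow\Pi=\{0,1\}^r\times\{0,1,2,3\}^r,\qquad(a,b)\longmapsto(\varepsilon,b),
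\]
where $\varepsilon_l=1$ exactly when $a_l=2$, or when $a_l=1$ and $b_l\geqslant2$. Choose an order-preserving surjection $h\colon\Pi\to\{0,\ldots,n\}$ that has $\{\one\}\times W$ as one fibre, and whose other fibres are single points. This is possible by convexity: list first the other elements lying below some element of $\{\one\}\times W$, then that set, and then the rest.

Let $w=(w_1,\ldots,w_r)$, and let $Q$ be the monomial quotient of $k[x,w,u]$ with basis
\begin{equation}\label{e_basis}
\big\{x^aw^bu^t\ :\ (a,b)\in\Omega,\ \ t+h\pi(a,b)\leqslant n\big\}.
\end{equation}
This set is closed under taking divisors, because $h\pi$ preserves order.

\begin{lemma}\label{l_construct}
The complex $\overline{\Kos(w,u;Q)}$ is homotopy equivalent to the direct sum of a shift of $\Phi_j$ and a negligible complex.
\end{lemma}

\begin{proof}
For a convex subset $\Omega'\subseteq\Omega$, write $k\Omega'$ for the subquotient of $k[x,w]$ spanned by the corresponding monomials. In $u$-degree $0$, the complex $\Kos(u;Q)$ is $k\Omega$. In $u$-degree $t+1$ it is a surjection with kernel $k\Omega_{n-t}$, where $\Omega_s=(h\pi)^{-1}(s)$. So $\Kos(w,u;Q)$ is quasi-isomorphic to a direct sum of shifts of $\Kos(w;k\Omega)$ and of the complexes $\Kos(w;k\Omega_s)$, each occurring once.

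Suppose $C$ is a thick box module in $x$ and $C'$ is any box module in $w$. Then $\Kos(w;C\otimes C')$ is quasi-isomorphic to a sum of shifts of $C$, whose $w$-degrees are the corners of $C'$. Its contribution is therefore negligible. This applies to $k\Omega$. It also applies to every fibre of $\pi$, since there each $a_l$ ranges over $\{0\}$, $\{1,2\}$, $\{0,1\}$ or $\{2\}$.

There remains the module $N=k\pi^{-1}(\{\one\}\times W)$. Let $C_A$ be the ideal generated by $x^{\one+\one_A}$ in $k[x]/(x_1^3,\ldots,x_r^3)$, which is a thick box module. There is an exact sequence of $k[x,w]$-modules
\[
0\longrightarrow\bigoplus_{|A|=j}C_A\otimes kW_A\longrightarrow N\longrightarrow\bigoplus_{|A|=j+1}C_A\otimes kW_A\longrightarrow0 .
\]
The corners of $kW_A$ lie in $\{0,2,3\}^r$ on the left, and in $\{1,2,4\}^r$ on the right. So in any $w$-degree other than $\two$, the Koszul complex of one of the two outer terms is acyclic. In that degree $\Kos(w;N)$ is quasi-isomorphic to the Koszul complex of the other term, and its contribution is negligible.

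In $w$-degree $\two$, the complex $\Kos(w;N)$ is
\[
\Psi=\Big(\bigoplus_{|A|=j+1}C_A\longrightarrow\bigoplus_{|A|=j}C_A\Big),
\]
whose components are the inclusions $C_A\subseteq C_{A\sm l}$ with Koszul signs. Resolving each box module gives a free resolution of $\Psi$ with basis $e_{A,U}$ for $U\subseteq[r]$. The degree of $e_{A,U}$ is $3$ in the coordinates in $U$, and agrees with $\one+\one_A$ elsewhere.

The entries $e_{A,U}\to e_{A,U\sm l}$ lower a coordinate from $3$, so they vanish in $\overline\Psi$. The entry $e_{A,U}\to e_{A\sm l,U}$ is $\pm1$ if $l\in U$. If $l\notin U$ it is $\pm x_l$, and it lowers the $l$th coordinate from $2$ to $1$. Thus $\overline\Psi$ is the direct sum, over $U$, of shifts of $\Phi_j$ with $v_l=1$ for $l\in U$. The summands with $U\neq\varnothing$ are negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
(1) Murai proved the following in \cite[Lemmas~1.4 and~3.2]{M}: if the standard monomials of a monomial ideal form a nonempty proper subset of the divisors of a monomial $\prod y_l^{c_l}$, then its polarisation, with $c_l+1$ copies of each $y_l$, is the Stanley--Reisner ideal of a shellable ball. This applies to \eqref{e_basis}, as $n\geqslant1$. Let $B$ be the resulting ball. Every polarisation variable is a vertex of $B$, since no variable vanishes in $Q$. By \eqref{e_pol} and Lemma~\ref{l_construct}, we have $\syz_{T^I}(\mathcal Z_B)=j$.

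(2) Let $B'$ be the cone on $B$ with apex $z$, and let $K=\partial B'$, a simplicial sphere on the same vertices as $B'$. By Hochster's theorem~\cite[Theorem~5.7.2]{BH}, there is a multigraded exact sequence
\[
0\longrightarrow\omega\longrightarrow k[B']\longrightarrow k[K]\longrightarrow0,
\]
where $\omega$ is the canonical module of the Cohen--Macaulay ring $k[B']$. If $F'$ is the minimal $S$-free resolution of $k[B']$, then $\omega$ is resolved by a shift of $\operatorname{Hom}_S(F',S(-1,\ldots,-1))$. The basis elements of this complex have $z$-degree $1$, while those of $F'$ have $z$-degree $0$. So a multigraded lift of $\omega\to k[B']$ has all of its entries divisible by $z$.

The mapping cone of this lift resolves $k[K]$. After setting the variables outside $I$ to zero, it becomes the direct sum of $\overline F$ and a shift of its dual. By \eqref{e_tor} and Lemma~\ref{l_construct}, the module $H^*_{T^I}(\ZK)$ is, up to shifts, the direct sum of $H_*(\Phi_j)$, of $H_*(\Phi_{r-1-j})$ and of a free module. Its order is $\min(j,r-1-j)$, which equals $j$ when $2j<r$.

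Conversely, let $K$ be a simplicial sphere with $|I|=r$ and $\syz_{T^I}(\ZK)=j$. Choose a triple $(i,\sigma,J)$ attaining the minimum in \eqref{e_ZK}. By \eqref{e_les}, the inclusion $K_{\sigma,J}\hookrightarrow K_{\sigma,J\cup i}$ is nonzero on cohomology. Put $J'=[m]\sm(\sigma\cup J\cup i)$. The link of $\sigma$ is a homology sphere, and Alexander duality in this link shows that $K_{\sigma,J'}\hookrightarrow K_{\sigma,J'\cup i}$ is also nonzero on cohomology. Hence $|I\cap J'|\geqslant j$, by \eqref{e_les} and \eqref{e_ZK}. Therefore $2j\leqslant|I\cap J|+|I\cap J'|\leqslant r-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} C.~Allday, M.~Franz and V.~Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6567--6589.

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

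\bibitem{AB} S.~Amelotte and B.~Briggs, \emph{Cohomology operations for moment-angle complexes and resolutions of Stanley--Reisner rings}, arXiv:2304.08476.

\bibitem{AG} S.~Amelotte and V.~Gorchakov, \emph{Equivariant formality and the cohomology of subgroups of right-angled Coxeter groups}, arXiv:2604.20808.

\bibitem{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler, \emph{A Cartan formula for the cohomology of polyhedral products and its application to the ring structure}, arXiv:2009.06818.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{BP} V.~M.~Buchstaber and T.~E.~Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{F1} M.~Franz, \emph{Big polygon spaces}, Int. Math. Res. Not. (2015), 13379--13405.

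\bibitem{F2} M.~Franz, \emph{A quotient criterion for syzygies in equivariant cohomology}, Transform. Groups \textbf{22} (2017), 933--965.

\bibitem{GPW} V.~Gasharov, I.~Peeva and V.~Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.

\bibitem{I} S.~Illman, \emph{Restricting the transformation group in equivariant CW complexes}, Osaka J. Math. \textbf{27} (1990), 191--206.

\bibitem{M} S.~Murai, \emph{Spheres arising from multicomplexes}, arXiv:1002.1211.

\bibitem{PZ} T.~Panov and I.~Zeinikesheva, \emph{Equivariant cohomology of moment-angle complexes with respect to coordinate subtori}, arXiv:2205.14678.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\end{thebibliography}

\end{document}
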